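\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BN}{\mathcal{B}_N(\mathcal{U})}
\newcommand{\RN}{\mathbb{R}_+^N}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\title[On the characterizations of the Bessmertny\u{\i} class]{On the Characterizations of the Bessmertny\u{\i} Class: a Short Self-Contained Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bessmertny\u{\i} class consists of the Schur complements of homogeneous linear pencils with positive semidefinite operator coefficients. Kalyuzhny\u{\i}-Verbovetzki\u{\i} characterized it by positive semidefinite kernels, by the functional calculus of commuting strictly accretive operators, and by selfadjoint unitary colligations. A short proof of these characterizations is given, in full generality and without Agler's theorem or functional models. Each condition is reduced to one scalar identity on the positive orthant, in which no regularity is required. This identity is derived from the operator inequality by a single application of the Hahn--Banach theorem, and the colligation is obtained as the reflection in an explicit subspace. The ``real'' version of the theorem is also recovered.
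\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

The thesis of M.~F.~Bessmertny\u{\i} \cite{Bes} (see also \cite{Bes1}) describes passive electrical circuits by means of \emph{long resolvent representations}
\begin{equation}\label{eq:sc}
f(z)=a(z)-b(z)d(z)^{-1}c(z),
\end{equation}
in which
\begin{equation}\label{eq:lp}
A(z)=z_1A_1+\cdots+z_NA_N=\begin{bmatrix}a(z)&b(z)\\ c(z)&d(z)\end{bmatrix}
\end{equation}
is a pencil of real positive semidefinite (PSD) matrices. D.~S.~Kalyuzhny\u{\i}-Verbovetzki\u{\i} \cite{K} allowed the $A_k$ to be PSD operators on a Hilbert space, and called the resulting class of functions the \emph{Bessmertny\u{\i} class}. His main result \cite[Theorem 7.1]{K}, which is Theorem~\ref{thm:fin} below, gives three other descriptions of this class: by kernels, by functional calculus, and by a realization of the double Cayley transform of $f$.

The proof in \cite{K} transfers the problem to the polydisk and invokes two substantial results there. They are Agler's decomposition theorem \cite{Ag} and the functional model of Ball and Trent \cite{BT}. The later treatments known to us also import a theorem of Agler's type. The extension to matrix halfplanes in \cite{K2} relies on \cite{AT,BB}, and the refinement for rational functions in \cite{BK1} relies on \cite{Ag} and on the result of \cite{K} itself. The usual proofs of Agler's theorem, including the recent one in \cite{HW}, need a separation argument and also a compactness argument.

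Our aim is to prove the whole theorem without these results. Three observations make this short.
\begin{itemize}
\item The pencil can be read off from a scalar identity at the points with positive coordinates. The vectors in this identity need not depend linearly, continuously or holomorphically on anything, because the pencil restores these properties.
\item With no regularity to be secured, the decomposition of Agler's type is just an extension of a positive linear functional. No closed cones, normal families or limits of kernels are involved.
\item The kernel identity says that two explicit families of vectors are orthogonal. The reflection which negates one family and fixes the other is the required colligation.
\end{itemize}

Several ingredients are borrowed. Identity \eqref{eq:psi} goes back to Bessmertny\u{\i}. The pencil in Lemma~\ref{lem:model} is that of \cite[Theorem 2.7]{K}, built from weaker data, and the use of homogeneity in Theorem~\ref{thm:calc} is adapted from \cite[Theorem 3.1]{K}. Turning a Gram matrix into a diagonalizable tuple is a standard part of Agler's method; see \cite{AM,Kn}. Working at real points and recovering analyticity from a realization has a precedent in \cite{AMY}, and for $N=1$ the kernels of Lemma~\ref{lem:dec} are the anti-L\"owner kernels of \cite{Au}. The reflection is a special case of the lurking isometry (compare \cite{BK1,BK2}); in circuit theory it is the scattering matrix of a network of ideal transformers \cite{Bel}.

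Section~\ref{sec:ker} introduces the scalar identity and gives the description by kernels. Section~\ref{sec:calc} treats the functional calculus, and Section~\ref{sec:cayley} the double Cayley transform. Section~\ref{sec:real}, which the main theorem does not need, deals with the ``real'' case. In Section~\ref{sec:concl} the main theorem is assembled.

\section{The Bessmertny\u{\i} class and positive semidefinite kernels}\label{sec:ker}

\subsection{}
Hilbert spaces are complex and of arbitrary dimension, and inner products are linear in the first argument. We write $L(\cU,\mathcal V)$ for the bounded operators from $\cU$ to $\mathcal V$, and $L(\cU)=L(\cU,\cU)$. Let $\Pi$ be the open right half-plane, $\mathbb D$ the open unit disk, and
$$\mathbb R_+=(0,\infty),\qquad e=(1,\ldots,1),\qquad \Omega_N=\bigcup_{|\lambda|=1}(\lambda\Pi)^N.$$
The open set $\Omega_N$ is connected, since the convex set $(\lambda\Pi)^N$ contains $\lambda e$. Hence a holomorphic function on $\Omega_N$, or on $\Pi^N$, is determined by its values on $\RN$.

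A function $f:\Omega_N\to L(\cU)$ belongs to the \emph{Bessmertny\u{\i} class} $\BN$ if there are a Hilbert space $\cH$ and PSD operators $A_k\in L(\cU\oplus\cH)$ such that, for all $z\in\Omega_N$, the block $d(z)$ in \eqref{eq:lp} is boundedly invertible and \eqref{eq:sc} holds. Such a function is holomorphic.

A function $\Phi:\Omega_N\times\Omega_N\to L(\cU)$ is a \emph{holomorphic PSD kernel} if $\Phi(z,\zeta)=\Phi(\zeta,z)^*$ is holomorphic in $z$ and anti-holomorphic in $\zeta$, and
$$\sum_{\mu,\nu}\langle\Phi(z^{(\mu)},z^{(\nu)})u^{(\mu)},u^{(\nu)}\rangle\ge0$$
for all finite families of points $z^{(\mu)}$ and vectors $u^{(\mu)}$.

We use two elementary facts. First, an operator $T$ with $T+T^*\ge\delta I$, $\delta>0$, is boundedly invertible. Second, a scalar PSD kernel $K$ on any set is a Gram kernel: $K(s,t)=\langle m(s),m(t)\rangle$ for some map $m$ into a Hilbert space \cite{Aro}.

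\subsection{}
For a Hilbert space $\cX=\bigoplus_{k=1}^N\cX_k$, let $P_k$ be the orthogonal projector onto $\cX_k$, and let $P(z)=\sum_kz_kP_k$. Put $S=\RN\times\cU$. By a \emph{model} of a function $f:\RN\to L(\cU)$ we mean an arbitrary map $m$ from $S$ into such a space $\cX$ for which
\begin{equation}\label{eq:model}
\langle f(x)u,v\rangle=\langle P(x)m(x,u),m(y,v)\rangle,\qquad (x,u),(y,v)\in S.
\end{equation}

\begin{lem}\label{lem:model}
If $f:\RN\to L(\cU)$ has a model, then $f$ is the restriction of a function from $\BN$. In particular, a holomorphic function on $\Omega_N$ whose restriction to $\RN$ has a model belongs to $\BN$.
\end{lem}

\begin{proof}
Put $Vu=m(e,u)$, so that $\langle Vu,Vv\rangle=\langle f(e)u,v\rangle$. The vector $V(\alpha u+u')-\alpha Vu-Vu'$ is then orthogonal to every $Vv$, and hence to itself. Thus $V$ is linear, and it is bounded by $\|f(e)\|^{1/2}$. Let $\cH\subset\cX$ be the closed span of all the vectors $m(y,v)-Vv$. Define $G\in L(\cU\oplus\cH,\cX)$ and the PSD operators $A_k$ by
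$$G\col(u,h)=Vu+h,\qquad A_k=G^*P_kG.$$
The block $d(z)$ of $A(z)=G^*P(z)G$ is the compression of $P(z)$ to $\cH$. For $z\in(\lambda\Pi)^N$ the real part of $\bar\lambda d(z)$ is at least $\min_k\operatorname{Re}(\bar\lambda z_k)>0$, so $d(z)$ is invertible. Therefore $a-bd^{-1}c\in\BN$.

By \eqref{eq:model}, $V^*P(x)m(x,u)=f(x)u$. The left side of \eqref{eq:model} does not depend on $y$, so $P(x)m(x,u)\perp\cH$. For $h=m(x,u)-Vu\in\cH$ we get
$$A(x)\col(u,h)=G^*P(x)m(x,u)=\col(f(x)u,0).$$
The second row gives $h=-d(x)^{-1}c(x)u$, and the first then gives \eqref{eq:sc} at $x$.
\end{proof}

\begin{thm}\label{thm:ker}
A holomorphic function $f:\Omega_N\to L(\cU)$ belongs to $\BN$ if and only if
\begin{equation}\label{eq:ker}
f(z)=\sum_{k=1}^Nz_k\Phi_k(z,\zeta),\qquad z,\zeta\in\Omega_N,
\end{equation}
for some holomorphic PSD kernels $\Phi_k$.
\end{thm}

\begin{proof}
\textbf{Necessity.} The holomorphic function $\psi(z)=\col(I,-d(z)^{-1}c(z))$ satisfies
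\begin{equation}\label{eq:psi}
A(z)\psi(z)=\col(f(z),0),\qquad\text{and hence}\qquad f(z)=\psi(\zeta)^*A(z)\psi(z).
\end{equation}
Take $\Phi_k(z,\zeta)=\psi(\zeta)^*A_k\psi(z)$. These kernels are also homogeneous of degree zero in each argument.

\textbf{Sufficiency.} The scalar kernels $\langle\Phi_k(x,y)u,v\rangle$ on $S$ are PSD, so they equal $\langle m_k(x,u),m_k(y,v)\rangle$ for some maps $m_k:S\to\cX_k$. By \eqref{eq:ker}, $m=\bigoplus_km_k$ is a model of $f$, and Lemma~\ref{lem:model} applies.
\end{proof}

\section{The class $\BN$ and strictly accretive operators}\label{sec:calc}

Let $\mathcal A^N$ consist of the tuples $\bR=(R_1,\ldots,R_N)$ of commuting bounded operators on a Hilbert space such that $R_k+R_k^*\ge\delta I$ for all $k$ and some $\delta>0$. The operators $T_k=(R_k-I)(R_k+I)^{-1}$ are then commuting strict contractions. We always relate $z\in\Pi^N$ and $w\in\mathbb D^N$ by $w_k=(z_k-1)/(z_k+1)$.

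For a holomorphic operator-valued function $g$ on $\Pi^N$, expand $g(z)=\sum_ng_nw^n$ and set, as in \cite{K}, $g(\bR)=\sum_ng_n\otimes\mathbf T^n$. The series converges absolutely. Hence this calculus preserves sums and products, and it sends $z_kI$ to $I\otimes R_k$. Moreover, for $x\in\RN$,
\begin{equation}\label{eq:eig}
g(\bR)(u\otimes\gamma)=g(x)u\otimes\gamma\qquad\text{if } R_k\gamma=x_k\gamma\text{ for all }k.
\end{equation}

We need the Hahn--Banach theorem in the form due to M.~Riesz \cite[\S2.6]{Ak}. \emph{Let $W$ be a real vector space, $W_+$ a convex cone in $W$, and $W_0$ a subspace with $W=W_0+W_+$. Then every linear functional on $W_0$ which is nonnegative on $W_0\cap W_+$ extends to a linear functional on $W$ which is nonnegative on $W_+$.}

\begin{lem}\label{lem:dec}
Let $f:\Pi^N\to L(\cU)$ be holomorphic, let $f(x)=f(x)^*$ for $x\in\RN$, and let $f(\bR)+f(\bR)^*\ge0$ for $\bR\in\mathcal A^N$. Then there is a map $m:S\to\cX=\bigoplus_{k=1}^N\cX_k$ such that
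\begin{equation}\label{eq:dec}
\langle(f(x)+f(y))u,v\rangle=\langle P(x+y)m(x,u),m(y,v)\rangle,\qquad(x,u),(y,v)\in S.
\end{equation}
\end{lem}

\begin{proof}
Write $s=(x,u)$ and $t=(y,v)$ for points of $S$. Let $E$ be the real vector space of Hermitian matrices $Y=[Y_{ts}]_{t,s\in S}$ with finitely many nonzero entries. Let $Z_k$ be the diagonal matrix whose entry at $s$ is $x_k>0$. For $Y\in E$ put
$$\Delta_kY=Z_kY+YZ_k=[(x_k+y_k)Y_{ts}],\qquad
\ell(Y)=\sum_{s,t}Y_{ts}\langle(f(x)+f(y))u,v\rangle\in\mathbb R.$$

We claim that $\ell(Y)\ge0$ whenever all the $\Delta_kY$ are PSD. Choose a finite set $S_0\subset S$ carrying the nonzero entries of $Y$, and regard the matrices as operators on $\mathbb C^{S_0}$. Replacing $Y$ by $Y+\varepsilon I$ and letting $\varepsilon\downarrow0$, we may assume that all the $\Delta_kY$ are positive definite. Then so is $Y$, because $Yh=\mu h$, $h\ne0$, implies $0<\langle(\Delta_1Y)h,h\rangle=2\mu\langle Z_1h,h\rangle$. The commuting matrices $R_k=Y^{1/2}Z_kY^{-1/2}$ satisfy
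$$R_k+R_k^*=Y^{-1/2}(\Delta_kY)Y^{-1/2}>0,$$
so $\bR\in\mathcal A^N$. The columns $\gamma_s$ of $Y^{1/2}$ satisfy $R_k\gamma_s=x_k\gamma_s$ and $\langle\gamma_s,\gamma_t\rangle=Y_{ts}$. For $\eta=\sum_{s=(x,u)\in S_0}u\otimes\gamma_s$, formula \eqref{eq:eig} gives
$$\ell(Y)=\langle f(\bR)\eta,\eta\rangle+\langle\eta,f(\bR)\eta\rangle\ge0,$$
as claimed.

Now let $W=E^N$, let $W_+$ be the cone of tuples of PSD matrices, and let $W_0$ be the range of the injective map $Y\mapsto(\Delta_1Y,\ldots,\Delta_NY)$. We have $W=W_0+W_+$. Indeed, any tuple becomes PSD after adding the image of a large multiple of the identity matrix of a finite set carrying its entries. By the claim and the theorem of Riesz, there are linear functionals $\Lambda_k$ on $E$, nonnegative on PSD matrices, such that
\begin{equation}\label{eq:ext}
\ell(Y)=\sum_{k=1}^N\Lambda_k(\Delta_kY),\qquad Y\in E.
\end{equation}
Every real linear functional on $E$ has the form $Y\mapsto\sum_{s,t}Y_{ts}K(s,t)$ with a unique Hermitian kernel $K$. Taking $Y_{ts}=\xi_s\overline{\xi_t}$ shows that the kernel of $\Lambda_k$ is PSD, so it equals $\langle m_k(s),m_k(t)\rangle$ for some $m_k:S\to\cX_k$. Equating the kernels of the two sides of \eqref{eq:ext} gives \eqref{eq:dec} with $m=\bigoplus_km_k$.
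\end{proof}

\begin{thm}\label{thm:calc}
A holomorphic function $f:\Omega_N\to L(\cU)$ belongs to $\BN$ if and only if it has the following three properties:
\begin{description}
\item[(a)] $f(\lambda z)=\lambda f(z)$ for $\lambda\in\mathbb C\setminus\{0\}$ and $z\in\Omega_N$;
\item[(b)] $f(\bR)+f(\bR)^*\ge0$ for $\bR\in\mathcal A^N$;
\item[(c)] $f(\bar z)=f(z)^*$ for $z\in\Omega_N$.
\end{description}
\end{thm}

\begin{proof}
\textbf{Necessity.} Properties (a) and (c) follow from \eqref{eq:sc}, since $A(\lambda z)=\lambda A(z)$ and $A(\bar z)=A(z)^*$. The first identity in \eqref{eq:psi} gives $A(\bR)\psi(\bR)=\col(f(\bR),0)$, and the upper block of $\psi(\bR)$ is $I$. Hence $f(\bR)=\psi(\bR)^*A(\bR)\psi(\bR)$. Property (b) follows, because
$$A(\bR)+A(\bR)^*=\sum_kA_k\otimes(R_k+R_k^*)\ge0.$$

\textbf{Sufficiency.} Let $m$ be given by Lemma~\ref{lem:dec}. Apply \eqref{eq:dec} to the points $(\alpha x,u)$ and $(\beta x,u)$, where $\alpha,\beta\in\{1,2\}$. Using (a) and dividing by $\alpha+\beta$, we find that all four numbers
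$$\langle P(x)m(\alpha x,u),m(\beta x,u)\rangle$$
equal $\langle f(x)u,u\rangle$. So $h=m(2x,u)-m(x,u)$ satisfies $\langle P(x)h,h\rangle=0$, and therefore $m(2x,u)=m(x,u)$. Replacing $x$ by $2x$ in \eqref{eq:dec} now gives
$$\langle(2f(x)+f(y))u,v\rangle=\langle P(2x+y)m(x,u),m(y,v)\rangle.$$
Subtracting \eqref{eq:dec} leaves \eqref{eq:model}, and Lemma~\ref{lem:model} applies.
\end{proof}

\begin{rem}\label{rem:weak}
The argument proves more. It uses (b) only for matrix tuples having a basis of joint eigenvectors with joint eigenvalues in $\RN$. For these tuples, \eqref{eq:eig} defines $f(\bR)$ for an arbitrary function $f:\RN\to L(\cU)$. Suppose that such a function has selfadjoint values, satisfies $f(2x)=2f(x)$, and satisfies (b) for these tuples. Then it has a model, and so it extends to a function from $\BN$. No continuity need be assumed.
\end{rem}

\section{The double Cayley transform and reflections}\label{sec:cayley}

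The \emph{double Cayley transform} $\cF=\mathcal C(f)$ is defined when $f(z)+I$ is boundedly invertible for all $z\in\Pi^N$. It is given by
$$\cF(w)=(f(z)-I)(f(z)+I)^{-1},\qquad w\in\mathbb D^N.$$
Let $\cX=\bigoplus_{k=1}^N\cX_k$, and let $U=[U_{ij}]_{i,j=1}^2$ be a unitary operator on $\cX\oplus\cU$. The \emph{transfer function} of $U$ is
$$\cF_U(w)=U_{22}+U_{21}P(w)(I-U_{11}P(w))^{-1}U_{12},\qquad w\in\mathbb D^N.$$
The inverse exists because $\|U_{11}P(w)\|<1$.

\begin{thm}\label{thm:cayley}
A holomorphic function $f:\Omega_N\to L(\cU)$ belongs to $\BN$ if and only if $\mathcal C(f)$ is defined and equals $\cF_U$ for some $U=U^*=U^{-1}$.
\end{thm}

\begin{proof}
For any function $\varphi:\Pi^N\to L(\cU,\cX)$ put
$$p(z)=\begin{bmatrix}-\varphi(z)\\ I\end{bmatrix},\qquad
q(z)=\begin{bmatrix}P(z)\varphi(z)\\ f(z)\end{bmatrix},\qquad
\xi(z)=(P(z)+I)\varphi(z).$$
Then
\begin{equation}\label{eq:orth}
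p(\zeta)^*q(z)=f(z)-\varphi(\zeta)^*P(z)\varphi(z).
\end{equation}
Also, $q+p=\col(P(w)\xi,f+I)$ and $q-p=\col(\xi,f-I)$. For a unitary $U$, solving the first row for $\xi$ shows that the equation
\begin{equation}\label{eq:refl}
U(q+p)=q-p
\end{equation}
is equivalent to the pair of equations
\begin{equation}\label{eq:state}
\xi=(I-U_{11}P(w))^{-1}U_{12}(f+I),\qquad \cF_U(w)(f+I)=f-I.
\end{equation}

\textbf{Necessity.} Take $\cX_k=\cU\oplus\cH$ and $\varphi=\col(A_1^{1/2}\psi,\ldots,A_N^{1/2}\psi)$. By \eqref{eq:psi}, the expression \eqref{eq:orth} vanishes. Let $\mathcal L$ be the closed span of the ranges of all the $p(\zeta)$, and let $U$ be $-I$ on $\mathcal L$ and $I$ on $\mathcal L^\perp$. Then $U=U^*=U^{-1}$, $Up=-p$ and $Uq=q$. Hence \eqref{eq:refl} and \eqref{eq:state} hold. By \eqref{eq:psi} with $\zeta=z$, the real part of $f(z)$ is PSD on $\Pi^N$. So $f(z)+I$ is invertible, and $\mathcal C(f)=\cF_U$.

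\textbf{Sufficiency.} Define $\xi$ by the first equation in \eqref{eq:state}, and put $\varphi=(P(z)+I)^{-1}\xi$. The second equation holds by hypothesis, so \eqref{eq:refl} holds. Since $U^2=I$, also $U(q-p)=q+p$. Hence $Uq=q$ and $Up=-p$. The eigenspaces of $U=U^*$ are orthogonal, so \eqref{eq:orth} vanishes. Thus $m(x,u)=\varphi(x)u$ is a model of $f$, and Lemma~\ref{lem:model} applies.
\end{proof}

\begin{rem}
The version in \cite[Theorem 4.2]{K} starts from $\cF$. It says that $\cF=\mathcal C(f)$ for some $f\in\BN$ if and only if $\cF=\cF_U$ with $U=U^*=U^{-1}$ and $I-\cF(0)$ is invertible. The last condition is necessary, since $I-\cF(0)=2(f(e)+I)^{-1}$.

Conversely, $\cF_U$ is contractive, because $U\col(P(w)h,u)=\col(h,\cF_U(w)u)$ for $h=(I-U_{11}P(w))^{-1}U_{12}u$. As $\cF(0)=U_{22}$ is selfadjoint, $I-\cF(0)\ge\delta I$ for some $\delta>0$. Harnack's inequality, applied to $\operatorname{Re}\langle(I-\cF(w))u,u\rangle$ with $\|u\|=1$, shows that every $I-\cF(w)$ is invertible. The sufficiency argument above now applies to $f(z)=(I+\cF(w))(I-\cF(w))^{-1}$, and it extends this function from $\Pi^N$ to a member of $\BN$.
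\end{rem}

\section{The ``real'' case}\label{sec:real}

An \emph{anti-unitary involution} (AUI) of $\cU$ is an anti-linear map $\iota$ with $\iota^2=I$ and $\langle\iota u,\iota v\rangle=\langle v,u\rangle$. A function $f$ is \emph{$\iota$-real} if $\iota f(\bar z)\iota=f(z)$. The same constructions give \cite[Theorem 6.4]{K}.

\begin{thm}
For $f\in\BN$ and an AUI $\iota$ of $\cU$, the following are equivalent:
\begin{description}
\item[(i)] $f$ is $\iota$-real;
\item[(ii)] the $A_k$ can be chosen to commute with $\iota\oplus\iota_\cH$ for some AUI $\iota_\cH$ of $\cH$;
\item[(iii)] the kernels in \eqref{eq:ker} can be chosen with $\iota\Phi_k(\bar z,\bar\zeta)\iota=\Phi_k(z,\zeta)$;
\item[(iv)] the operator $U$ in Theorem~\ref{thm:cayley} can be chosen to commute with $\iota_\cX\oplus\iota$ for some AUI $\iota_\cX$ of $\cX$ commuting with all the $P_k$.
\end{description}
\end{thm}

\begin{proof}
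Each of (ii)--(iv) implies (i): conjugate the corresponding formula by the involutions. In case (iv) this gives (i) on $\Pi^N$, and hence on $\Omega_N$.

Assume (i), and take a model $m$ of $f$, as in the proof of Theorem~\ref{thm:ker}. Let $\overline{\cX}$ be the conjugate Hilbert space, decomposed in the same way as $\cX$. Since $\overline{\langle f(x)\iota u,\iota v\rangle}=\langle f(x)u,v\rangle$, the map
$$m'(x,u)=2^{-1/2}\bigl(m(x,u),\,\overline{m(x,\iota u)}\bigr)\in\cX\oplus\overline{\cX}$$
is again a model. The AUI $J(g,\bar h)=(h,\bar g)$ commutes with the $P_k$, and $Jm'(x,u)=m'(x,\iota u)$.

Apply the construction of Lemma~\ref{lem:model} to $m'$. Then $JV=V\iota$ and $J\cH=\cH$, so $JG=Gj$ with $j=\iota\oplus J|_\cH$. Hence $j$ commutes with $A_k=G^*P_kG$, which is (ii). It follows that $j\psi(z)=\psi(\bar z)\iota$, which gives (iii). Finally, $j$ commutes with $A_k^{1/2}$. In the necessity part of Theorem~\ref{thm:cayley}, the AUI $\iota_\cX=j\oplus\cdots\oplus j$ therefore satisfies $(\iota_\cX\oplus\iota)p(z)=p(\bar z)\iota$. So $\iota_\cX\oplus\iota$ preserves $\mathcal L$ and $\mathcal L^\perp$, which gives (iv).
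\end{proof}

\section{Conclusion and an open problem}\label{sec:concl}

Theorems~\ref{thm:ker}, \ref{thm:calc} and \ref{thm:cayley} show that (i) below is equivalent to (ii), (iii) and (iv), respectively. We have thus proved \cite[Theorem 7.1]{K}.

\begin{thm}\label{thm:fin}
Let $\cU$ be a Hilbert space and $N\ge1$. For a holomorphic function $f:\Omega_N\to L(\cU)$, the following are equivalent:
\begin{description}
\item[(i)] $f$ has a representation \eqref{eq:sc}--\eqref{eq:lp} on $\Omega_N$ with PSD operators $A_k\in L(\cU\oplus\cH)$, for some Hilbert space $\cH$;
\item[(ii)] $f(z)=\sum_{k=1}^Nz_k\Phi_k(z,\zeta)$ on $\Omega_N\times\Omega_N$, for some holomorphic PSD kernels $\Phi_k$;
\item[(iii)] $f(\lambda z)=\lambda f(z)$ and $f(\bar z)=f(z)^*$ for all $z\in\Omega_N$ and $\lambda\in\mathbb C\setminus\{0\}$, and $f(\bR)+f(\bR)^*\ge0$ for all $\bR\in\mathcal A^N$;
\item[(iv)] the double Cayley transform $\mathcal C(f)$ is the transfer function of an operator $U=U^*=U^{-1}$ on $\bigl(\bigoplus_{k=1}^N\cX_k\bigr)\oplus\cU$, for some Hilbert spaces $\cX_k$.
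\end{description}
\end{thm}

The proof does not address the question, raised in \cite{K}, whether for $N\ge3$ the operator inequality in (iii) can be replaced by $f(z)+f(z)^*\ge0$ on $\Pi^N$. Nor does it control $\dim\cH$; for rational matrix-valued functions, finite-dimensional representations are obtained in \cite{BK1}. Lemma~\ref{lem:dec} uses the fact that the variables are scalars, and this suggests the following question.

\begin{prob}
Is there an analogue of Remark~\ref{rem:weak} for the class on a product of matrix halfplanes studied in \cite{K2}, with $\RN$ replaced by a product of cones of positive definite matrices?
\end{prob}

\end{document}
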